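\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A toric weight with incoherent adjoint ideal sheaves]
{A toric plurisubharmonic function with incoherent analytic adjoint ideal sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this note, we give a short proof of the theorem of Guan and Li that analytic adjoint ideal sheaves need not be coherent. Our weight is toric, and in dimension three the sheaf differs from the structure sheaf at a single point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Adjoint ideal sheaves describe the behavior of multiplier ideal sheaves under restriction to a divisor (see \cite{La04}). Guenancia \cite{Gue12} and Kim \cite{Kim15} carried this notion over to quasi-plurisubharmonic weights as follows.

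Fix $\alpha>1$, a simple normal crossing divisor $D$ on a complex manifold $X$, and a quasi-plurisubharmonic function $\varphi$ on $X$. If $h_1,\dots,h_p$ are reduced local equations of the components of $D$ through $x$, we write $Adj^{\alpha}_{D,*}(\varphi)_x$ for the ideal of those $f\in\mathcal{O}_{X,x}$ for which
$$\frac{|f|^2e^{-\varphi}}{\prod_{j=1}^{p}|h_j|^2(-\log|h_j|)^{\alpha}}$$
is Lebesgue integrable near $x$. This condition does not depend on the coordinates or on the choice of the $h_j$.

\begin{defn} (\cite{Gue12, Kim15}).
The \emph{analytic adjoint ideal sheaf} of $\varphi$ along $D$ is
$$Adj^{\alpha}_{D}(\varphi):=\bigcup_{\varepsilon>0}Adj^{\alpha}_{D,*}((1+\varepsilon)\varphi).$$
\end{defn}

Guenancia, who took $\alpha=2$, proved that this sheaf is coherent if $D$ is smooth, $\varphi|_D\not\equiv-\infty$ and $e^{\varphi}$ is locally H\"older continuous (Corollary 2.19 in \cite{Gue12}). The question of coherence for arbitrary $\varphi$ was raised in \cite{Gue12, Kim15}, and Guan and Li \cite{GL18} settled it in the negative. Modified definitions have since been studied in \cite{Chan21, Li21}.

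In this note, we give a simpler proof of the result of Guan and Li.

\begin{thm}[\cite{GL18}] \label{main}
Let $n\geq3$. Near the origin $o\in\mathbb{C}^n$ there are a smooth divisor $D$ and a plurisubharmonic function $\varphi$, with $\varphi|_D\not\equiv-\infty$, such that for every $\alpha>1$ the sheaf $Adj^{\alpha}_{D}(\varphi)$ is coherent on no neighborhood of $o$.
\end{thm}

In \cite{GL18}, the weight is built from a series with singularities at the points $(0,\frac1k,0)$, and the zero set of the sheaf is shown not to be analytic. We use a different obstruction, which needs only one bad point: the sheaf is trivial along the punctured $z_2$-axis, while every germ in its stalk at $o$ vanishes on that axis. Our weight is the logarithm of a supremum of monomials with real exponents. We bound it from below by keeping one monomial, and from above by a constant on a polydisk. So there is no series to estimate and no singular integral to rescale.

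Several ingredients come from earlier work. Taking a maximum with a multiple of $\log|z_3|$, and choosing an index according to the size of $|z_1|$ in Step 1, follow \cite{GL18}. Weights that tend to $-\infty$ slowly along $D$ occur in the discussion of the H\"older hypothesis in \cite{Gue12}, and Parseval's identity is applied to toric weights in the same paper. Step 2 is related to \cite{GL16}, where a toric series on $\mathbb{C}^2$ is used to exclude arbitrarily high powers of $z_2$ from a family of multiplier ideals. The proof below relies on no result of these papers.

\section{Proof of the main result}

We write $\Delta_r^n$ for the polydisk of radius $r$ about $o$, and $dV_n$ for the Lebesgue measure on $\mathbb{C}^n$. Polar coordinates give
\begin{equation}\label{disk}
\int_{|z_1|<R}\frac{dV_1}{|z_1|^2(-\log|z_1|)^{\gamma}}=\frac{2\pi}{\gamma-1}(-\log R)^{1-\gamma}
\qquad(\gamma>1,\ 0<R<1).
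\end{equation}

\noindent\textbf{\emph{Proof of Theorem} \ref{main}.} On $\Delta_1^n$, put $D=\{z_1=0\}$ and
\begin{equation}\label{weight}
\varphi(z)=3\log\max\Big\{|z_3|,\ \sup_{k\geq1}|z_1|^{c_k}|z_2|^{k}\Big\},\qquad c_k=e^{-k^2}.
\end{equation}
The terms $|z_1|^{c_k}|z_2|^k$ tend to $0$ locally uniformly, so $e^{\varphi}$ is continuous. Thus $\varphi$ is an upper semicontinuous supremum of plurisubharmonic functions, and hence is plurisubharmonic. Moreover, $\varphi\leq0$ and $\varphi|_D=3\log|z_3|\not\equiv-\infty$.

Fix $\alpha>1$. Let $L\subset D$ be the $z_2$-axis in $\Delta_1^n$, and set
$$d\mu=\frac{dV_n}{|z_1|^2(-\log|z_1|)^{\alpha}}.$$

Step 1. \emph{Triviality of $Adj^{\alpha}_{D}(\varphi)_x$ for $x\in L\setminus\{o\}$.}

Write $t=-\log|z_1|$. Near $x$ we have $t>1$ and $-\log|z_2|\leq b$ for a constant $b$. For $z_1\neq0$, keep in \eqref{weight} only the term with $k=\lceil\sqrt{\log t}\,\rceil$. Since $c_kt\leq1$, this gives
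$$-\varphi\leq3(c_kt+bk)\leq3\big(1+b+b\sqrt{\log t}\,\big).$$
The right side is $o(\log t)$ as $t\to\infty$, so $e^{-2\varphi}\leq t^{(\alpha-1)/2}$ near $x$, outside $D$. By \eqref{disk} with $\gamma=\frac{\alpha+1}{2}$, the function $e^{-2\varphi}$ is $\mu$-integrable near $x$. Hence $1\in Adj^{\alpha}_{D}(\varphi)_x$.
\medskip

Step 2. \emph{Vanishing along $L$ of every $f\in Adj^{\alpha}_{D}(\varphi)_o$.}

As $\varphi\leq0$, there is $r\in(0,1)$ such that $f$ is holomorphic on $\Delta_r^n$ and
$$I:=\int_{\Delta_r^n}|f|^2e^{-\varphi}d\mu<\infty.$$
Fix $m\geq0$, let $a_m$ be the coefficient of the monomial $z_2^m$ in the Taylor series of $f$, and put $k=2m+3$. For $0<\rho<r$, consider the polydisk
$$P=\{z\in\Delta_r^n:\ |z_1|^{c_k}<\rho^{k},\ |z_2|<\rho,\ |z_3|<\rho^k\}.$$
On $P$, the term $|z_1|^{c_j}|z_2|^j$ is at most $|z_1|^{c_k}$ if $j\leq k$, and at most $|z_2|^k$ if $j\geq k$. Therefore $e^{\varphi}\leq\rho^{3k}$ on $P$.

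The measure $\mu$ is invariant under rotation of each variable, and by Parseval's identity the mean of $|f|^2$ over these rotations is at least $|a_m|^2|z_2|^{2m}$. Together with \eqref{disk} for $R=\rho^{k/c_k}$, this gives
\begin{equation*}
\begin{split}
I\geq\rho^{-3k}|a_m|^2\int_P|z_2|^{2m}d\mu
&=C|a_m|^2\rho^{-3k}\cdot(-\log\rho)^{1-\alpha}\cdot\rho^{2m+2}\cdot\rho^{2k}\\
&=\frac{C|a_m|^2}{\rho\,(-\log\rho)^{\alpha-1}},
\end{split}
\end{equation*}
where $C>0$ is independent of $\rho$. Letting $\rho\to0$, we get $a_m=0$. Since $m$ was arbitrary, $f$ vanishes on $L$ near $o$.
\medskip

Step 3. \emph{Failure of coherence at $o$.}

If $Adj^{\alpha}_{D}(\varphi)$ were coherent on a neighborhood of $o$, finitely many sections would generate all of its stalks near $o$. By Step 2, these sections vanish at every $x\in L\setminus\{o\}$ close to $o$. They cannot then generate $1$ at $x$, which contradicts Step 1.
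\hfill $\Box$

\begin{rem}
For $n=3$ and every $\alpha>1$, the sheaf can be written down completely:
$$Adj^{\alpha}_{D}(\varphi)_o=(z_1,z_3),\qquad Adj^{\alpha}_{D}(\varphi)_x=\mathcal{O}_x\quad(x\neq o).$$
Indeed, we have $\varphi\geq3\log|z_3|$ and $\varphi\geq3\log|z_1z_2|$, hence $\varphi\geq\frac32\log|z_1z_2z_3|$. For $0<\varepsilon<\frac13$, it follows that $e^{-(1+\varepsilon)\varphi}dV_3$ and $|z_3|^2e^{-(1+\varepsilon)\varphi}d\mu$ are locally finite. So the sheaf is trivial outside $D$, and $z_1$ and $z_3$ are sections of it. Steps 1 and 2 give the rest. In particular, the zero set of the sheaf is the analytic set $\{o\}$, in contrast with \cite{GL18}.
\end{rem}

\begin{rem}
Deleting $|z_3|$ from \eqref{weight} gives a plurisubharmonic function on $\Delta_1^2$ with $\varphi|_D\equiv-\infty$. The same proof applies, with the factor $\rho^{2k}$ absent in Step 2. This recovers the two-dimensional statement of Remark 2.1 in \cite{GL18}.
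\end{rem}

\end{document}
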